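# Decidable Type-Checking with Canonicity for Type Theory with Unique Choice, Univalence and Resizing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider Martin-Löf type theory extended by axioms and by equations between closed natural numbers. Using normalisation by evaluation, we prove that for every consistent, effectively given theory of this kind, canonicity implies decidability of type-checking. We apply this to univalence with propositional resizing, a theory that contains impredicative constructive mathematics with unique choice. One further rule, equality reflection for closed numbers, gives it both canonicity and decidable type-checking. Proof irrelevance is propositional in this theory, and necessarily so: no consistent type theory combines judgmental proof irrelevance, unique choice, canonicity and decidable equality.

## 1. Introduction and Related Work

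A proof-checker based on type theory should decide whether a term has a given type. It should also compute: every closed term of type $\mathsf{Nat}$ should be judgmentally equal to a numeral. The second property is called *canonicity*. Postulating the usual principles of mathematics keeps the first property and loses the second, while equality reflection loses the first [16]. The problem is to find out how much of constructive mathematics is compatible with both.

Abel, Coquand and Pagano [1] give type-checking algorithms for singleton types and for types $\mathsf{Prf}\,A$ of *irrelevant proofs*. Their elimination rule, due to Awodey and Bauer [6], lets one use the content of a proof when the result is judgmentally independent of it. In the extensional setting of [6], provable independence is enough, and one obtains *unique choice*: an object proved to exist uniquely can be used in constructions. The intensional rule does not give this principle.

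Later calculi with both properties cover different parts of mathematics. Observational type theory [4, 23] has extensionality and impredicative, judgmentally irrelevant propositions, but lacks unique choice. Cubical type theory [10, 17, 26] has univalence and unique choice, but is predicative. In univalent foundations, impredicativity is expressed by *propositional resizing*, and de Jong and Escardó [12] record the lack of a computational interpretation for it. We know of no published calculus with univalence and resizing that has both canonicity and decidable type-checking.

We prove three results.

1. For consistent, effectively given extensions of Martin-Löf type theory by axioms and closed numerical equations, canonicity implies normalisation and decidable type-checking (Theorem 6.2). The axioms are arbitrary.

2. Type theory with univalence and resizing has canonicity and decidable type-checking once we add the following rule, in which $\diamond$ is the empty context (Corollary 7.8).
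$$\frac{\diamond\vdash p:\mathsf{Id}\ \mathsf{Nat}\ t\ u}{\diamond\vdash t=u:\mathsf{Nat}}\ \text{(nat-refl)}$$

3. If proofs are judgmentally irrelevant and unique choice holds, then no consistent choice of computation rules gives both canonicity and decidable equality (Theorem 3.1).

The idea for the first result comes from singleton types. In the *normalisation by evaluation* (NbE) of [1], a neutral term of singleton type is reflected as the inhabitant of that type. We treat each closed neutral number as if it had a singleton type. Its value is found by proof search, so we obtain a decision procedure, but not an efficient one, nor a system of rewrite rules for the axioms.

*Outline.* Section 2 presents the calculi. Section 3 contains an example and the impossibility theorem. In Section 4 we construct the model for NbE, in Section 5 we prove that normal forms exist and are unique, and in Section 6 we derive the type-checking algorithm. Section 7 verifies its hypotheses for univalence and resizing. Three proofs are deferred to the appendix.

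## 2. The Calculi

Our calculi are generalised algebraic theories [9]. A *model* is an algebra for the theory. The *term model*, made of derivable terms modulo derivable equality, is initial. The metatheory is ZFC with Grothendieck universes $\mathcal V_0\in\mathcal V_1\in\dots\in\mathcal V_\omega$, where $\mathbb N\in\mathcal V_0$.

### 2.1. The base calculus ML

The sorts are contexts, substitutions $\Delta\to\Gamma$, types $\mathsf{Type}_i(\Gamma)$ of each level $i\in\mathbb N$, and terms $\mathsf{Term}(\Gamma,A)$. They form a category with families, with operators $\diamond$, $\Gamma.A$, $\mathsf p$, $\mathsf q$ and $(\sigma,t)$ as in [1]. There are the following type formers.

- *Universes* $\mathsf U_i\in\mathsf{Type}_{i+1}(\Gamma)$ come with mutually inverse operators between $\mathsf{Term}(\Gamma,\mathsf U_i)$ and $\mathsf{Type}_i(\Gamma)$. We leave these implicit and treat types as terms.
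- *Functions and pairs*, $\mathsf{Fun}\,A\,B$ and $\Sigma\,A\,B$, have the maximum of the levels of $A$ and $B$, and satisfy $\beta$ and $\eta$. We also write $(x:A)\to B$ and $(x:A)\times B$.
- *Natural numbers* $\mathsf{Nat}$ have level $0$, with $\mathsf{zero}$, $\mathsf{suc}$, and $\mathsf{natrec}\,B\,z\,s\,t$ with its two equations. Here $s:(x:\mathsf{Nat})\to B\,x\to B\,(\mathsf{suc}\,x)$.
- *Identity types* $\mathsf{Id}\,A\,a\,b$ have the level of $A$, with $\mathsf{refl}$ and an eliminator $\mathsf J$. It takes $d:C(a,\mathsf{refl})$ to an element of $C(b,p)$, and returns $d$ on $\mathsf{refl}$.

Motives may have any level, and all operators commute with substitution. We write $=$ for judgmental equality and $\bar n$ for numerals, and often omit the first argument of $\mathsf{Id}$. As usual [28],
$$\begin{aligned}
\mathsf{isProp}\,A&:=(x\,y:A)\to\mathsf{Id}\,x\,y,\\
\mathsf{isContr}\,A&:=(x:A)\times((y:A)\to\mathsf{Id}\,x\,y),\\
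\mathsf{isEquiv}\,f&:=(y:B)\to\mathsf{isContr}((x:A)\times\mathsf{Id}\,(f\,x)\,y),\\
A\simeq B&:=(f:A\to B)\times\mathsf{isEquiv}\,f.
\end{aligned}$$
ML proves that $\mathsf{Nat}$ is a *set*, that is, its identity types are propositions.

### 2.2. Numerical extensions

**Definition 2.1.** An extension of ML is *consistent* if $\mathsf{Id}\,\bar0\,\bar1$ has no closed term. It has *canonicity* if every closed term of type $\mathsf{Nat}$ is judgmentally equal to a numeral. We use the same words for models.

In a consistent extension, a closed term of $\mathsf{Id}\,\bar m\,\bar n$ exists only if $m=n$.

**Definition 2.2.** A *numerical extension* of ML is given by a computable sequence of clauses. Each clause is formed over the theory given by the preceding ones, and is

1. a new constant $c\in\mathsf{Term}(\diamond,A)$, or
2. an equation $t=u\in\mathsf{Term}(\diamond,\mathsf{Nat})$, or
3. the rule (nat-refl).

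Closed equations can be used in every context, by weakening and congruence.

**Remark 2.3.** Every consistent extension with canonicity satisfies (nat-refl): if $t=\bar m$ and $u=\bar n$, then the premise forces $m=n$. So the rule is the least that must be added to obtain canonicity.

### 2.3. Univalence and resizing

The calculus UF extends ML with the constants
$$\begin{aligned}
\mathsf{ua}_i&:(A:\mathsf U_i)\to\mathsf{isContr}((B:\mathsf U_i)\times(A\simeq B)),\\
\mathsf{res}_i&:(A:\mathsf U_i)\to\mathsf{isProp}\,A\to(B:\mathsf U_0)\times\mathsf{isProp}\,B\times(A\to B)\times(B\to A).
\end{aligned}$$
The calculus $\mathrm{UF}^c$ is UF with (nat-refl). Both are numerical extensions.

Univalence implies function extensionality. We can therefore define $\mathsf{Prf}\,A:\mathsf U_0$ by resizing the proposition $(P:\mathsf U_0)\to\mathsf{isProp}\,P\to(A\to P)\to P$. There are terms
$$\mathsf{box}:A\to\mathsf{Prf}\,A,\qquad\mathsf{choose}:\mathsf{isProp}\,A\to\mathsf{Prf}\,A\to A,\tag{1}$$
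the second obtained by taking for $P$ the resized copy of $A$. This is unique choice. Power sets and effective quotients are definable as well [28].

## 3. Examples and Counterexamples

### 3.1. Computing with unique choice

For $x:\mathsf{Nat}$, let $\pi$ prove that $(n:\mathsf{Nat})\times\mathsf{Id}\,(\mathsf{suc}\,x)\,n$ is a proposition, and put
$$f\,x:=\mathsf{fst}\,(\mathsf{choose}\ \pi\ (\mathsf{box}\,(\mathsf{suc}\,x,\mathsf{refl}))).$$
In UF the term $f\,\bar2$ is blocked by $\mathsf{res}$. It is provably equal to $\bar3$, so in $\mathrm{UF}^c$ we have $f\,\bar2=\bar3$. If $\mathsf{Vec}\,A\,n$ is defined by recursion on $n$, then $\mathsf{Vec}\,A\,(f\,\bar2)$ unfolds to a product, at which terms must be $\eta$-expanded.

Thus $\beta$-reduction creates closed numbers, and evaluating these creates new redexes and changes the shape of types. The new equations cannot be handled in a separate phase before or after normalisation.

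### 3.2. Judgmental proof irrelevance

One would like the elements of $\mathsf{Prf}\,A$ to be judgmentally equal, as in [1]. The next theorem applies to extensions by arbitrary sorts, operators and equations.

**Theorem 3.1.** *Let $T$ be a consistent extension of ML with canonicity. Suppose that for $A:\mathsf U_0$ it has a type $\mathsf{Prf}\,A$ with terms (1), and that*
$$A:\mathsf U_0,\ x:\mathsf{Prf}\,A,\ y:\mathsf{Prf}\,A\vdash x=y.$$
*Then judgmental equality and type-checking in $T$ are undecidable.*

*Proof.* Let $\mathsf{hlt}\,e\,n$ be $1$ if machine $e$ on input $e$ halts within $n$ steps, and $0$ otherwise. Let $\mathsf{out}\,e\,n$ be its output in the first case, and $0$ otherwise. These functions are primitive recursive, hence definable in ML. Put
$$g\,e\,n:=(1\mathbin{\dot-}\mathsf{hlt}\,e\,n)+\sum_{m<n}\mathsf{hlt}\,e\,m,\qquad H_e:=(n:\mathsf{Nat})\times\mathsf{Id}\,(g\,\bar e\,n)\,\bar0.$$
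ML proves, uniformly in $e$, that $g\,e$ has at most one zero. Since $\mathsf{Nat}$ is a set, we get $\pi_e:\mathsf{isProp}\,H_e$. Consider the term
$$h:\mathsf{Prf}\,H_e\ \vdash\ t_e:=\mathsf{out}\ \bar e\ (\mathsf{fst}\,(\mathsf{choose}\ \pi_e\ h)):\mathsf{Nat},$$
which is computable from $e$.

Suppose the machine halts, first at step $n$, with output $j$. Then $a:=(\bar n,\mathsf{refl})$ is a closed term of $H_e$. By $\pi_e$, the closed term $t_e[\mathsf{box}\,a/h]$ is provably equal to $\mathsf{out}\,\bar e\,\bar n=\bar j$. By Remark 2.3 this equality is judgmental. Irrelevance gives $h=\mathsf{box}\,a$, and therefore
$$h:\mathsf{Prf}\,H_e\vdash t_e=\bar j.$$

If $j=0$, the judgements $t_e=\bar0$ and $\mathsf{refl}:\mathsf{Id}\,t_e\,\bar0$ are derivable in this context. If $j=1$, neither is, since substituting $\mathsf{box}\,a$ for $h$ would contradict consistency. Deciding either judgement would thus separate the machines with output $0$ from those with output $1$. These two sets are recursively inseparable. ∎

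The proof uses neither impredicativity nor extensionality, and it does not depend on the sort in which $\mathsf{Prf}\,A$ lives.

### 3.3. More reflection

The restriction in (nat-refl) is needed. Let $u_e\,x$ be the sum of $\mathsf{out}\,\bar e\,n$ over those $n<x$ with $g\,\bar e\,n=0$. If machine $e$ outputs $0$, then ML proves that $u_e$ vanishes everywhere. If it outputs $1$, then $u_e\,\bar m=\bar1$ for some $m$. Hence equality is undecidable in any consistent extension of UF that has reflection in the context $x:\mathsf{Nat}$, or for closed terms of type $\mathsf{Nat}\to\mathsf{Nat}$.

## 4. Semantics

In Sections 4–6 we fix a consistent numerical extension $T$ with canonicity, and write $\mathcal C$ for its term model. We follow Coquand's proof-relevant form of NbE [11], with a different interpretation of $\mathsf{Nat}$.

There is a circularity to avoid. A neutral number without free variables may turn up in a non-empty context. To evaluate it we must type it in the empty context, but strengthening is itself a consequence of normalisation. We therefore build the model using the property of *being typable in the empty context*. Only afterwards do we show that this property is decidable.

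### 4.1. Expressions and normal forms

*Expressions* are trees built from de Bruijn indices $\mathsf v_j$, constants $c$, and the type and term formers of ML. The formers carry all their arguments, as in $\mathsf{app}(A,B,f,a)$, and their levels, which we do not display.

A *telescope* $\Gamma$ is a list of types, each over the preceding ones. We use the same letter for the context it determines. The *denotation* $[e]_\Gamma$ of an expression is a term of $\mathcal C$ together with its type. It is partially defined by recursion on $e$: a former is applied to the denotations of its arguments, provided these exist and have the types its rule demands. We drop the subscript when it is clear.

A *renaming* $\rho:\Delta\to\Gamma$ is a map from the variables of $\Gamma$ to those of $\Delta$ that is induced by a substitution. This substitution is unique, and we also call it $\rho$. Telescopes and renamings form a category $\mathcal R$ with terminal object $\diamond$. Renamings include $\mathsf p$ and can be lifted under binders. By induction on $e$,
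$$\text{if }[e]_\Gamma\text{ is defined, then }[e\rho]_\Delta=[e]_\Gamma\,\rho.\tag{2}$$

**Definition 4.1 (Ground expressions).** An expression $e$ is *ground* if $[e]_\diamond$ is defined and has type $\mathsf{Nat}$. Then $\mathsf{val}(e)$ is the numeral that denotes $[e]_\diamond$.

This numeral exists by canonicity and is unique by consistency. Ground expressions have no free variables, so $e\rho$ is ground if and only if $e$ is. By (2), a ground $e$ has the same denotation as $\mathsf{val}(e)$ in every telescope.

**Definition 4.2 (Neutral and normal forms).** The sets $\mathit{Ne}(\Gamma)\ni k,K$ and $\mathit{Nf}(\Gamma)\ni v,w,V,W$ are generated by the following clauses, each restricted to expressions whose denotation is defined. Arguments under binders are taken in the extended telescope.
$$\begin{aligned}
k::={}&\mathsf v_j\mid c\mid\mathsf{app}(V,W,k,v)\mid\mathsf{fst}(V,W,k)\mid\mathsf{snd}(V,W,k)\\
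&\mid\mathsf J(V,v,W,w,v',k)\mid\mathsf{natrec}(W,v,w,k)\\
v::={}&\mathsf U_i\mid\mathsf{Nat}\mid\mathsf{Fun}(V,W)\mid\Sigma(V,W)\mid\mathsf{Id}(V,v,w)\\
&\mid\lambda(V,W,v)\mid\mathsf{pair}(V,W,v,w)\mid\mathsf{zero}\mid\mathsf{suc}(v)\mid\mathsf{refl}(V,v)\mid k
\end{aligned}$$
In the clause for $\mathsf{natrec}$, $k$ must not be ground. The last clause requires that the type of $[k]$ be a universe, or an identity type, or $[K]$ for some $K\in\mathit{Ne}(\Gamma)$, or else that it be $\mathsf{Nat}$ and $k$ not be ground.

Both families are closed under renaming.

### 4.2. Semantic types

**Definition 4.3.** A *semantic type* $X$ of level $i$ over $A\in\mathsf{Type}_i(\Gamma)$ consists of

1. a normal form ${\Downarrow}X\in\mathit{Nf}(\Gamma)$ denoting $A$;
2. for each renaming $\rho:\Delta\to\Gamma$ and each $a\in\mathsf{Term}(\Delta,A\rho)$, a set $X(\rho,a)\in\mathcal V_i$ of *values over* $a$, with a functorial action of renamings;
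3. *reflection* $\uparrow_X$, taking each neutral that denotes $a$ to a value over $a$, and *reification* $\downarrow_X$, taking each value over $a$ to a normal form that denotes $a$. Both commute with renamings.

Semantic types are restricted along renamings by precomposition. We leave these restrictions implicit, and regard a value as carrying the term it lies over.

A *family* $Y$ over $X$ consists of a type $B$ over $\Gamma.A$ and, naturally in each value $x\in X(\rho,a)$, a semantic type $Yx$ over $B(\rho,a)$. Put $x_0:={\uparrow_X}\mathsf v_0$, a value in $\Gamma.A$, and ${\Downarrow}Y:={\Downarrow}(Yx_0)$. This normal form denotes $B$. Families in two arguments are treated in the same way, with two fresh variables.

We now interpret the type formers. Write $V={\Downarrow}X$ and $W={\Downarrow}Y$.

*Universes.* The normal form is $\mathsf U_i$. The values over $A$ are the semantic types of level $i$ over $A$, and ${\downarrow}X:={\Downarrow}X$. The semantic type ${\uparrow}K$ has normal form $K$. Its values over $a$ are the neutrals denoting $a$, and its reflection and reification return their argument.

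*Functions.* The normal form is $\mathsf{Fun}(V,W)$. A value over $f$ is a natural map $\varphi$ taking each value $x$ over $a$, after any renaming, to a value of $Yx$ over $\mathsf{app}\,f\,a$. We put
$$({\uparrow}k)\,x:={\uparrow_{Yx}}\,\mathsf{app}(V,W,k,{\downarrow_X}x),\qquad{\downarrow}\varphi:=\lambda(V,W,{\downarrow_{Yx_0}}(\varphi\,x_0)).$$

*Pairs.* The normal form is $\Sigma(V,W)$. A value over $z$ is a pair of a value $x$ of $X$ over $\mathsf{fst}\,z$ and a value $y$ of $Yx$ over $\mathsf{snd}\,z$. With $x':={\uparrow_X}\mathsf{fst}(V,W,k)$, we put
$${\uparrow}k:=(x',{\uparrow_{Yx'}}\mathsf{snd}(V,W,k)),\qquad{\downarrow}(x,y):=\mathsf{pair}(V,W,{\downarrow_X}x,{\downarrow_{Yx}}y).$$
For functions and pairs, the reified value has the required denotation by the $\eta$-law.

*Identity types.* For values $x,y$ of $X$, the normal form is $\mathsf{Id}(V,{\downarrow}x,{\downarrow}y)$. The values over $p$ are the neutrals denoting $p$, together with a token $\star$ when $x=y$ and $p=\mathsf{refl}$. Reflection and reification leave neutrals unchanged, and ${\downarrow}\star:=\mathsf{refl}(V,{\downarrow}x)$. The eliminator with motive $Z$ and base case $d$ is
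$$\star\mapsto d,\qquad k\mapsto{\uparrow_{Z(y,k)}}\,\mathsf J(V,{\downarrow}x,{\Downarrow}Z,{\downarrow}d,{\downarrow}y,k).$$

*Natural numbers.* The normal form is $\mathsf{Nat}$. The values over $t$ are the expressions denoting $t$ of the form $\mathsf{suc}^m(\mathsf{zero})$ or $\mathsf{suc}^m(k)$, with $k$ neutral and not ground. Reification is the inclusion, and
$${\uparrow}k:=\begin{cases}\mathsf{val}(k)&\text{if $k$ is ground,}\\ k&\text{otherwise.}\end{cases}$$
By the observations after Definition 4.1, this is a value over $[k]$ and commutes with renamings. The eliminator $r$, with motive $Y$ and cases $z,s$, is defined by recursion on $m$:
$$r(\mathsf{zero}):=z,\qquad r(\mathsf{suc}\,v):=s\,v\,(r\,v),\qquad r(k):={\uparrow_{Yk}}\,\mathsf{natrec}(W,{\downarrow}z,{\downarrow}s,k).$$

A renaming never changes which clause of these definitions applies. Hence all the operations are natural.

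### 4.3. The model

A context of the model $\mathcal N$ is a context $\Gamma$ of $\mathcal C$ with a presheaf $P$ of *environments* on $\mathcal R$ and a natural map $\eta\mapsto|\eta|$ from $P(\Delta)$ to substitutions $\Delta\to\Gamma$. A substitution is a substitution of $\mathcal C$ with a compatible natural map of environments.

A type is a type $A$ of $\mathcal C$ with a natural assignment of a semantic type $X_\eta$ over $A|\eta|$ to each $\eta$. A term is a term $t$ with a natural assignment of a value of $X_\eta$ over $t|\eta|$. The empty context has the terminal presheaf. The environments of an extended context are the pairs $(\eta,x)$ with $x$ a value of $X_\eta$.

**Lemma 4.4.** *$\mathcal N$ is a model of $T$, and the first projection $\mathcal N\to\mathcal C$ is a morphism of models.*

*Proof.* The laws of a category with families hold componentwise. The formers are interpreted at each environment as in Section 4.2, so they commute with substitution. Abstraction, application, pairing and the projections are those of natural maps and of pairs, which gives $\beta$ and $\eta$. We interpret $\mathsf{refl}$ by $\star$. The equations for $\mathsf J$ and $\mathsf{natrec}$ are clauses of their definitions. So $\mathcal N$ is a model of ML over $\mathcal C$.

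Next we show that a closed term of type $\mathsf{Nat}$ in $\mathcal N$ is determined by its projection $t$. By naturality it is determined by its value at the telescope $\diamond$. There, every neutral of type $\mathsf{Nat}$ is ground. So this value is a numeral denoting $t$, and by consistency there is only one such numeral.

Now proceed along the clauses of $T$. If a clause introduces $c:A$, then $A$ already has an interpretation $X$ lying over its interpretation in $\mathcal C$, and we interpret $c$ by ${\uparrow_X}c$. If it is an equation, then its two sides are closed numbers with the same projection, so they are equal. The same holds for each instance of (nat-refl), by projecting the premise and applying the rule in $\mathcal C$. ∎

## 5. Correctness of NbE

By initiality, the projection has a section $[\![-]\!]:\mathcal C\to\mathcal N$ which is a morphism of models.

**Definition 5.1 (Normalisation function).** For a telescope $\Gamma$, define an environment $\eta_\Gamma$ over the identity substitution. The environment $\eta_\diamond$ is the unique one, and
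$$\eta_{\Gamma.A}:=(\eta_\Gamma\,\mathsf p,\ {\uparrow_{[\![A]\!]\eta_\Gamma}}\mathsf v_0).$$
For $t\in\mathsf{Term}(\Gamma,A)$, write $\hat t:=[\![t]\!]\eta_\Gamma$ and $\hat A:=[\![A]\!]\eta_\Gamma$, and put $\mathbf{nbe}(t):={\downarrow_{\hat A}}\hat t$.

This function is defined on $\mathcal C$, so it respects judgmental equality. By Definition 4.3, $\mathbf{nbe}(t)$ denotes $t$. Uniqueness comes from a stability property, as in [5].

**Lemma 5.2 (Stability).**

1. *If $k\in\mathit{Ne}(\Gamma)$ denotes $t:A$, then $\hat t={\uparrow_{\hat A}}k$.*
2. *If $v\in\mathit{Nf}(\Gamma)$ denotes $t$, then $\mathbf{nbe}(t)$ is $v$.*

*Proof.* By induction on Definition 4.2. See A.1. ∎

**Theorem 5.3 (Normalisation).** *Every term $t$ over a telescope is denoted by exactly one normal form, namely $\mathbf{nbe}(t)$.* ∎

In particular, the type constructors are injective and pairwise distinct. For instance, $\mathbf{nbe}(\mathsf{Fun}\,A\,B)$ is $\mathsf{Fun}(\mathbf{nbe}(A),\mathbf{nbe}(B))$. We can now resolve the circularity mentioned in Section 4.

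**Lemma 5.4 (Strengthening).** *Let $\rho:\Delta\to\Gamma$ be a renaming that is injective on variables.*

1. *If $t\rho=u\rho$, for terms or types $t,u$ over $\Gamma$, then $t=u$.*
2. *If the free variables of $e$ are in $\Gamma$ and $[e\rho]_\Delta$ is defined, then $[e]_\Gamma$ is defined.*

*Proof.* (1) The normal forms $\mathbf{nbe}(t)\rho$ and $\mathbf{nbe}(u)\rho$ have the same denotation, so they are identical. Since $\rho$ is injective, so are $\mathbf{nbe}(t)$ and $\mathbf{nbe}(u)$.

(2) We use induction on $e$, for all $\rho$. Variables and constants are immediate. For a former, take its arguments from left to right. Each has a denotation by the induction hypothesis, applied to $\rho$ or to a lifting of it. Its type and the type demanded by the rule become equal after renaming, so they are equal by (1). ∎

**Corollary 5.5.** *An expression denoting a term of type $\mathsf{Nat}$ in $\Gamma$ is ground if and only if it has no free variables.*

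*Proof.* Apply the lemma to the renaming $\Gamma\to\diamond$, using (1) for the type. ∎

## 6. Type-Checking Algorithm

**Lemma 6.1.** *The function $\mathbf{nbe}$ is computable on derivably well-typed terms.*

*Proof.* The derivable judgements of $T$ are recursively enumerable. So is the relation "$[e]_\Gamma$ is defined and equals $t$", by recursion on $e$. By Corollary 5.5, the condition "not ground" in Definition 4.2 can be replaced by "has a free variable". The definition is then a positive induction over recursively enumerable conditions, so membership in $\mathit{Nf}(\Gamma)$ is recursively enumerable. Search for a normal form denoting $t$. By Theorem 5.3, the search ends with $\mathbf{nbe}(t)$. ∎

We define inference $\Gamma\vdash e\Rightarrow A$ and checking $\Gamma\vdash e\Leftarrow A$, assuming that $\Gamma$ and the type to check against are well-formed. The types of variables and constants are looked up. For a former, the arguments are checked from left to right against the types demanded by its rule. For example, with $\equiv$ for identity of expressions:

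$$\frac{\Gamma\vdash A\Leftarrow\mathsf U_i\quad\Gamma.[A]\vdash B\Leftarrow\mathsf U_j\quad\Gamma\vdash f\Leftarrow\mathsf{Fun}\,[A]\,[B]\quad\Gamma\vdash a\Leftarrow[A]}{\Gamma\vdash\mathsf{app}(A,B,f,a)\Rightarrow[B]\,(\mathsf{id},[a])}$$

$$\frac{\Gamma\vdash e\Rightarrow A'\qquad\mathbf{nbe}(A')\equiv\mathbf{nbe}(A)}{\Gamma\vdash e\Leftarrow A}$$

The expression $e$ need not be normal. Telescopes are checked one entry at a time.

**Theorem 6.2 (Canonicity implies decidability).** *Every consistent numerical extension of ML with canonicity has decidable judgmental equality and decidable type-checking.*

*Proof.* By Theorem 5.3 and Lemma 6.1, equality is decided by comparing normal forms. The algorithm above is structurally recursive and normalises only types already known to be well-formed, so it terminates. Its clauses are those that define $[e]_\Gamma$, with each equality of types replaced by its decision procedure. Hence it succeeds exactly when $e$ denotes a term of the given type. ∎

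Any effective semantics for a collection of axioms can therefore be built into a decidable conversion relation.

**Corollary 6.3.** *Let a numerical extension $T_0$ have a consistent model $M$ with canonicity. Suppose an algorithm computes the value of every raw term that denotes a closed number in $M$. Then $T_0$ has an extension by equations valid in $M$ with canonicity and decidable type-checking.*

*Proof.* Interleave the clauses of $T_0$ with a fair enumeration of the closed terms $t:\mathsf{Nat}$ of the theory built so far. For each such $t$, append the equation $t=\bar n$, where $n$ is its value in $M$. The result is a numerical extension with canonicity, and it is consistent because $M$ is a model of it. ∎

## 7. The Calculus with Univalence and Resizing

It remains to show that $\mathrm{UF}^c$ is consistent and has canonicity. We use gluing, in the form given by Shulman [25] and by Kaposi, Huber and Sattler [18].

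### 7.1. The simplicial model

We use Voevodsky's model [19], presented with Hofmann–Streicher universes [27]. Excluded middle in this model is proved in [20].

**Fact 7.1.** *ML has a model $\mathcal S$ whose contexts are simplicial sets. Its types of level $i$ over $X$ are the $\mathcal V_i$-valued presheaves on the category of simplices of $X$ whose projection to $X$ is a Kan fibration. Identity types are path spaces, and $\mathsf{Nat}$ is the discrete set $\mathbb N$. A type is contractible exactly when its projection is a trivial fibration. The model satisfies univalence and excluded middle for propositions, and hence resizing.*

Since $\mathbb N$ is discrete, $\mathcal S$ satisfies (nat-refl). So UF and $\mathrm{UF}^c$ are consistent. We write $x\sim y$ for the identity type of $\mathcal S$.

### 7.2. Spaces of closed terms

From now on, $\mathcal C$ is the term model of UF or of $\mathrm{UF}^c$. The following lemma holds for any countable model of ML, so the extra equations do not affect it.

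**Lemma 7.2.** *There is a functor $F$ from the contexts of $\mathcal C$ to simplicial sets, with a type $FA$ of level $0$ over $F\Gamma$ for each type $A$ over $\Gamma$, and a term $Ft:FA$ for each $t:A$, such that:*

1. *$F$ commutes with substitution, $F\diamond$ is terminal, and $(F\mathsf p,F\mathsf q):F(\Gamma.A)\to F\Gamma.FA$ is invertible.*
2. *The vertices of $F\Gamma$ are the substitutions $\gamma:\diamond\to\Gamma$. The vertices of $FA$ over $\gamma$ are the terms of $A\gamma$, and $Ft$ sends $\gamma$ to $t\gamma$.*
3. *If $\mathsf{isContr}\,A$ has a term, then $FA$ is contractible.*

*Proof.* See A.2. ∎

We now argue in the type theory of $\mathcal S$. By (1), a term $\Gamma.A\vdash t:B$ gives a map from $FA$ to $FB$. So the operators of $\mathcal C$ act on elements of the types $FA$ and satisfy their equations there. We keep their names. In particular, $F(\Sigma\,A\,B)\cong(x:FA)\times FB$.

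**Lemma 7.3.**

1. *For $x,y:FA$ we have $F(\mathsf{Id}\,x\,y)\simeq(x\sim y)$.*
2. *If closed terms $t,u$ lie in the same component of $F\mathsf{Nat}$, then $\mathsf{Id}\,t\,u$ has a closed term.*
3. *The components $K_n$ of the numerals $\bar n$ in $F\mathsf{Nat}$ are distinct and contractible.*

*Proof.* The type $(y:FA)\times F(\mathsf{Id}\,x\,y)$ contains $(x,\mathsf{refl})$ and is contractible by Lemma 7.2(3). This implies (1) [28, Theorem 5.8.2]. For (2), a path from $t$ to $u$ gives a vertex of $F(\mathsf{Id}\,t\,u)$, which is a closed term. Distinctness in (3) follows from (2) and consistency. Since $\mathsf{Nat}$ is a set in $\mathcal C$, two applications of (1) show that $F\mathsf{Nat}$ is a set. So its components are contractible. ∎

Let $N$ be the union of the $K_n$. It contains $\mathsf{zero}$ and is closed under $\mathsf{suc}$. Its inclusion in $F\mathsf{Nat}$ is a Kan fibration, since it is a union of components.

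**Lemma 7.4.** *$(N,\mathsf{zero},\mathsf{suc})$ has a dependent eliminator into each level of $\mathcal S$. It commutes with substitution and satisfies the two recursion equations strictly.*

*Proof.* Let $W$ be the context
$$E:N\to\mathsf U_j,\quad z:E\,\mathsf{zero},\quad s:(x:N)\to E\,x\to E\,(\mathsf{suc}\,x).$$
We construct a section $r$ of $E$ over $W\times K_n$ by induction on $n$. The first equation prescribes $r$ on $W\times\{\mathsf{zero}\}\subseteq W\times K_0$. The second prescribes it along $W\times\mathsf{suc}:W\times K_n\to W\times K_{n+1}$. This map is injective, because $\mathsf{suc}$ has a left inverse in $\mathcal C$.

Both inclusions are weak equivalences by Lemma 7.3(3), hence anodyne. As $E$ is a Kan fibration, the prescribed sections extend. Every instance of the eliminator is obtained by substitution into this one section $r$. ∎

### 7.3. The glued model

A context of the model $\mathcal G$ is a context $\Gamma$ of $\mathcal C$ with a simplicial map $X\to F\Gamma$. Substitutions are pairs that make the evident square commute. A type of level $i$ is a type $A\in\mathsf{Type}_i(\Gamma)$ with a type $A^*x$ of level $i$ in $\mathcal S$, depending on $X$ and on $x:FA$. A term is a term $t:A$ with a term $t^*:A^*(Ft)$. The empty context is $(\diamond,1)$, and extension is $(\Gamma.A,\ X.FA.A^*)$, using Lemma 7.2(1).

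Write $\tilde A:=(x:FA)\times A^*x$, with elements $\tilde x=(x,x^*)$. The type formers are
$$\begin{aligned}
\mathsf U_i^*\,A&:=FA\to\mathsf U_i,\\
(\mathsf{Fun}\,A\,B)^*f&:=(\tilde x:\tilde A)\to B^*_{\tilde x}(\mathsf{app}\,f\,x),\\
(\Sigma\,A\,B)^*z&:=(x^*:A^*(\mathsf{fst}\,z))\times B^*_{(\mathsf{fst}\,z,\,x^*)}(\mathsf{snd}\,z),\\
(\mathsf{Id}\,A\,a\,b)^*p&:=(\tilde a,\mathsf{refl})\sim(\tilde b,p)\quad\text{in }(\tilde y:\tilde A)\times F(\mathsf{Id}\,a\,y),\\
\mathsf{Nat}^*x&:=\{*\mid x\in N\}.
\end{aligned}$$
In the first line $A:F\mathsf U_i$, and $FA$ is the image under $F$ of the generic type over $\mathsf U_i$, taken at $A$.

Abstraction and application in $\mathcal S$ give the bijection between types and terms of $\mathsf U_i$. Functions and pairs inherit their operations and equations from $\mathcal S$. The second component of $\mathsf{refl}$ is the constant path. That of $\mathsf J$ is based path induction on $p^*$, with base case $d^*$; this is well-typed because $\mathsf J$ returns $d$ on $\mathsf{refl}$. That of $\mathsf{natrec}$ is given by Lemma 7.4, with
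$$E\,x:=B^*_{(x,*)}(\mathsf{natrec}\,B\,z\,s\,x)$$
and the cases supplied by $z^*$ and $s^*$. The computation and substitution laws hold in both components. So $\mathcal G$ is a model of ML over $\mathcal C$.

A function $(f,f^*)$ of $\mathcal G$ induces $\tilde f:\tilde A\to\tilde B$. To verify the axioms, we express their ingredients in terms of these total spaces.

**Lemma 7.5.**

1. *If $h:F(\mathsf{isProp}\,A)$, then $FA$ is a proposition and $(\mathsf{isProp}\,A)^*h\simeq\mathsf{isProp}\,\tilde A$.*
2. *If $h:F(\mathsf{isContr}\,A)$, then $FA$ is contractible and $(\mathsf{isContr}\,A)^*h\simeq\mathsf{isContr}\,\tilde A$.*
3. *If $h:F(\mathsf{isEquiv}\,f)$, then $(\mathsf{isEquiv}\,f)^*h\simeq\mathsf{isEquiv}\,\tilde f$.*

*Proof.* See A.3. ∎

**Lemma 7.6.** *The constants $\mathsf{ua}_i$ and $\mathsf{res}_i$ of $\mathcal C$ lift to $\mathcal G$. If $\mathcal C$ satisfies (nat-refl), then so does $\mathcal G$.*

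*Proof.* *Univalence.* Fix $A$ and $A^*$, and let $Q:=(B:\mathsf U_i)\times(A\simeq B)$. Apply Lemma 7.5(2) to $\mathsf{ua}_i\,A$. It shows that $FQ$ is contractible, and that it suffices to prove $\tilde Q$ contractible. So we need only consider $Q^*$ at one point. Take $(A,\lambda x.x,h)$, where $h$ is the usual proof that the identity is an equivalence. By Lemma 7.5(3), the type there is equivalent to
$$(B^*:FA\to\mathsf U_i)\times(f^*:(x:FA)\to A^*x\to B^*x)\times\mathsf{isEquiv}\,\tilde f.$$
The map $\tilde f$ is an equivalence exactly when each $f^*x$ is [28, Theorem 4.7.7]. So this type is equivalent to
$$(x:FA)\to(Y:\mathsf U_i)\times(A^*x\simeq Y),$$
which is contractible by univalence and function extensionality in $\mathcal S$.

*Resizing.* Fix $A$, $A^*$, $h:F(\mathsf{isProp}\,A)$ and $h^*$. Let $(B,h',f,g)$ be $\mathsf{res}_i\,A\,h$. By Lemma 7.5(1), the types $FA$, $FB$ and $\tilde A$ are propositions. Resizing in $\mathcal S$ gives a proposition $R:\mathsf U_0$ logically equivalent to $\tilde A$. Put $B^*y:=R$.

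Then $\tilde B=FB\times R$ is a proposition, which supplies the component over $h'$. The component over $f$ is the map $\tilde A\to R$. For the component over $g$, take $y:FB$ and $r:R$. From $r$ obtain $(x,x^*):\tilde A$, and transport $x^*$ along a path $x\sim\mathsf{app}\,g\,y$ in the proposition $FA$.

*Reflection.* Given the premise in $\mathcal G$, the rule in $\mathcal C$ gives $t=u$. The fibres of $\mathsf{Nat}^*$ have at most one element, so $t^*=u^*$. ∎

### 7.4. Main results

**Theorem 7.7.** *In each of UF and $\mathrm{UF}^c$, every closed $t:\mathsf{Nat}$ has a closed proof of $\mathsf{Id}\,t\,\bar n$ for a unique $n$.*

*Proof.* By Lemma 7.6 and initiality, the projection $\mathcal G\to\mathcal C$ has a section. It provides $t^*:\mathsf{Nat}^*(Ft)$, so the vertex $t$ lies in some $K_n$. Apply Lemma 7.3(2). Uniqueness follows from consistency. ∎

**Corollary 7.8.** *The calculus $\mathrm{UF}^c$ has canonicity, computable unique normal forms, injective type constructors, decidable judgmental equality and decidable type-checking. It is valid in simplicial sets, and so is consistent with excluded middle. Its equations hold in every consistent extension of UF with canonicity.*

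*Proof.* Validity is Fact 7.1. Canonicity follows from Theorem 7.7 and (nat-refl). Now Theorem 5.3, Lemma 6.1 and Theorem 6.2 apply. The last assertion is Remark 2.3. ∎

## 8. Conclusion

Impredicativity, univalence and unique choice are jointly compatible with canonicity and decidable type-checking. They cease to be so if the proofs from which one chooses are judgmentally irrelevant. The positive argument is modular: normalisation uses nothing about the axioms beyond consistency and canonicity, and the proof of canonicity never mentions normal forms.

### 8.1. Related and Further Work on Canonicity

Canonicity up to a path for univalence was conjectured by Voevodsky. Shulman [25] proved a truncated case, Kapulkin and Sattler [21] announced the general case, and Bocquet [7] gave a constructive proof. Section 7 follows their gluing strategy, and the verification of univalence is essentially Shulman's, who also considers resizing in diagram models. We needed a version that admits the additional judgmental equations, which is the purpose of Lemmas 7.2 and 7.4. The construction of $F$ adapts the resolutions of Dwyer and Kan [13]. Freely adding fillers for contractible types is also the idea of Bocquet's completion. Computation rules restricted to closed terms were used by Pédrot [22] for Church's thesis.

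Our resizing is an axiom, not Voevodsky's rule that changes the universe of a type. We have not treated higher inductive types, nor conservativity of $\mathrm{UF}^c$ over UF. The main practical question is to replace proof search by a direct evaluator for closed numbers.

### 8.2. Related and Further Work on Proof Irrelevance

Abel and Coquand [2] show that a particular reduction for irrelevant equality proofs fails to normalise. Carneiro [8] and Gilbert et al. [15] show that the usual unfolding of irrelevant accessibility proofs makes equality undecidable. Felicissimo et al. [14] accordingly work with two calculi, one with propositional and one with judgmental unfolding.

Theorem 3.1 differs in that it does not depend on a choice of computation rules. It needs $\mathsf{choose}$ only for the types $H_e$, where linear search by recursion on an accessibility proof defines it. So no single consistent calculus with judgmentally irrelevant, eliminable accessibility proofs has both canonicity and decidable equality. The weaker eliminator of [1] is not affected. We leave open whether its proof types can be added to $\mathrm{UF}^c$, alongside the propositions of Section 2.3, while keeping both properties.

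## Appendix A. Proofs

### A.1. Proof of Lemma 5.2

Write $\hat e$ for $\widehat{[e]}$. Suppose $B$ is a type over $\Gamma.A$ and $Y$ is the family that $[\![B]\!]$ determines at $\eta_\Gamma$. Then $Yx_0=\hat B$, by the definition of $\eta_{\Gamma.A}$. Also $Y\hat a=\widehat{B(\mathsf{id},a)}$, because $[\![-]\!]$ is a morphism. The same holds for families in two arguments. Hence, by the induction hypothesis, the annotations recomputed in Section 4.2 are those of the given expression.

*Variables and constants.* The claim holds by the definition of $\eta_\Gamma$, the interpretation of constants, and naturality of $\uparrow$.

*Application.* The induction hypothesis gives $\hat k={\uparrow}k$ and ${\downarrow}\hat v=v$. So the value of $\mathsf{app}(V,W,k,v)$ is
$$({\uparrow}k)\,\hat v={\uparrow_{Y\hat v}}\,\mathsf{app}(V,W,k,v).$$

*Projections.* Their values are the two components of ${\uparrow}k$. These are by definition the required reflections.

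*$\mathsf J$ and $\mathsf{natrec}$.* We have $\hat k={\uparrow}k=k$; for $\mathsf{natrec}$ this uses that $k$ is not ground. So the neutral clause of the eliminator applies. By the induction hypothesis, it reflects the given expression.

*Type formers and constructors.* In each case, reification returns the same former applied to the normal forms of the arguments, and the induction hypothesis applies. For $\lambda(V,W,v)$, we use that its value at $x_0$ is $\hat v$, computed in the extended telescope.

*Neutrals as normal forms.* By (1), it suffices to show ${\downarrow}{\uparrow}k=k$. At universes and identity types this holds by definition. At $\mathsf{Nat}$ it holds because $k$ is not ground. At a type $[K]$, the induction hypothesis gives $\hat K={\uparrow}K$, whose reflection and reification return their argument. ∎

### A.2. Proof of Lemma 7.2

All sets in this proof are taken in $\mathcal V_0$. Call a type $A$ *contractible* if $\mathsf{isContr}\,A$ has a term. Call a context *trivial* if it is built from $\diamond$ by extensions with contractible types.

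*Step 1: a factorisation system.* Let $\mathcal M$ be the category of functors $G:\mathcal C\to\mathbf{Set}$ that preserve the terminal object and the pullbacks of the projections $\mathsf p:\Gamma.A\to\Gamma$. It is the category of models of a finite limit sketch. So it is locally finitely presentable, with limits and filtered colimits computed pointwise [3].

The representables $h^\Gamma=\mathcal C(\Gamma,-)$ lie in $\mathcal M$. By the Yoneda lemma they are finitely presentable, $h^\diamond$ is initial, and pullbacks of projections are sent to pushouts.

Apply the small object argument to the maps $h^\Gamma\to h^{\Gamma.A}$ with $A$ contractible. Every map then factors as a *left* map followed by a *right* map. The left maps are the retracts of transfinite composites of pushouts of these generators. A map $G\to G'$ is right exactly when
$$G(\Gamma.A)\to G\Gamma\times_{G'\Gamma}G'(\Gamma.A)\tag{3}$$
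is surjective for all contractible $A$.

We claim that if $h^\diamond\to G$ is left, then $G$ is a filtered colimit of objects $h^X$ with $X$ trivial. The class of such colimits contains $h^\diamond$. It is closed under filtered colimits, since the $h^X$ are finitely presentable, and hence under retracts. It remains to consider a pushout of a generator along a map $h^\Gamma\to\operatorname{colim}_\alpha h^{X_\alpha}$. This map factors through some stage. The pushout is then the colimit, over the later stages, of the objects $h^{X_\alpha.A\sigma_\alpha}$, where $\sigma_\alpha:X_\alpha\to\Gamma$. These contexts are trivial, which proves the claim.

*Step 2: a simplicial object.* We use two standard facts about simplicial objects [24]. First, extending an $(n-1)$-truncated simplicial object to degree $n$ amounts to factoring the map $L_n\to M_n$ from its latching object to its matching object. Second, the map from the initial object to $L_n$ is a finite composite of pushouts of the latching maps of lower degree.

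Put $F_0:=h^\diamond$. Its map to the terminal object $M_0$ is right, since contractible types have terms. For $n>0$, factor $L_n\to F_n\to M_n$ as a left map followed by a right map. By the second fact, each $h^\diamond\to F_n$ is left, so the claim of Step 1 applies to every $F_n$.

Let $F\Gamma$ be the simplicial set $n\mapsto F_n\Gamma$. Then $F$ preserves the terminal object and pullbacks of projections. We have $M_n\Gamma=\operatorname{Hom}(\partial\Delta^n,F\Gamma)$. So (3) says that $F(\Gamma.A)\to F\Gamma$ is a trivial fibration whenever $A$ is contractible.

*Step 3: the Kan condition.* We show by induction on $n\ge1$, for all $\Gamma$ and $A$, that $F(\Gamma.A)\to F\Gamma$ has fillers for horns $\Lambda^n_l\subseteq\Delta^n$. By Step 1, the given $n$-simplex of $F\Gamma$ comes from one of $FX$, along some substitution $X\to\Gamma$ with $X$ trivial. Pulling back, we may assume $\Gamma=X$.

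The vertex $l$ of the horn is a substitution $(\xi,a_0):\diamond\to X.A$. We first find a term $X\vdash a:A$ and a closed term $e:\mathsf{Id}\,(a\xi)\,a_0$. If $X$ is empty, take $a_0$ and $\mathsf{refl}$. Otherwise, using $\Sigma$-types, $X$ is isomorphic to a context with a single contractible type. Define $a$ by transporting $a_0$ along a contraction with centre $\xi$. At $\xi$ this is transport along a loop. The loop is provably trivial, since contractible types are sets, and this gives $e$.

Let $B:=\mathsf{Id}\,(a\mathsf p)\,\mathsf q$, a type over $X.A$. The vertex lifts to $(\xi,a_0,e)$ in $F(X.A.B)$. The inclusion $\{l\}\subseteq\Lambda^n_l$ is a finite composite of pushouts of horn inclusions of dimension less than $n$: attach the faces containing $l$ in order of dimension. By the induction hypothesis, the whole horn therefore lifts to $F(X.A.B)$.

Now $X.A.B$ is isomorphic over $X$ to the extension by the contractible type $(y:A)\times\mathsf{Id}\,a\,y$. So $F(X.A.B)\to FX$ is a trivial fibration, and the lifted horn has a filler over the given simplex. Its image in $F(X.A)$ is the required filler.

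*Step 4: strict substitution.* Let $\mathrm{Tm}\to\mathrm{Ty}$ be the presheaves on $\mathcal C$ of all terms and all types. For a presheaf $P$, let $\bar P_n$ be the set of triples $(\Gamma,\ u\in P\Gamma,\ \gamma\in F_n\Gamma)$ modulo the equivalence relation generated by
$$(\Delta,u\sigma,\delta)\approx(\Gamma,u,F_n\sigma(\delta)).$$
Write $\langle u,\gamma\rangle$ for the class of a triple. These sets form a simplicial set $\bar P$. Define $FA(\gamma)$ to be the fibre of $\overline{\mathrm{Tm}}_n\to\overline{\mathrm{Ty}}_n$ over $\langle A,\gamma\rangle$, and put $Ft(\gamma):=\langle t,\gamma\rangle$. Both commute strictly with substitution.

The comparison map
$$F_n(\Gamma.A)\to F_n\Gamma\times_{\overline{\mathrm{Ty}}_n}\overline{\mathrm{Tm}}_n$$
is bijective. Indeed, with $h^X$ in place of $F_n$ this is the universal property of context extension, and both sides commute with filtered colimits in $F_n$. So $F(\Gamma.A)\cong F\Gamma.FA$, and $FA$ is a type of $\mathcal S$ by Step 3. This proves (1). Part (2) holds because $F_0=h^\diamond$, and part (3) follows from Step 2. ∎

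### A.3. Proof of Lemma 7.5

Write $I(\tilde x,\tilde y,p)$ for $(\mathsf{Id}\,x\,y)^*p$. Its sum over $\tilde y$ and $p$ is a based path space, hence contractible. By [28, Theorem 5.8.2],
$$(p:F(\mathsf{Id}\,x\,y))\times I(\tilde x,\tilde y,p)\ \simeq\ (\tilde x\sim\tilde y).\tag{4}$$
If $FA$ is a proposition, then $F(\mathsf{Id}\,x\,y)$ is contractible by Lemma 7.3(1). In that case (4) gives, for every $p$,
$$I(\tilde x,\tilde y,p)\simeq(\tilde x\sim\tilde y).\tag{5}$$

(1) The element $h$ inhabits every $F(\mathsf{Id}\,x\,y)$, so $FA$ is a proposition by Lemma 7.3(1). By definition, $(\mathsf{isProp}\,A)^*h$ is $(\tilde x\,\tilde y:\tilde A)\to I(\tilde x,\tilde y,h\,x\,y)$. Apply (5).

(2) In the same way, $FA$ is contractible, with centre $x:=\mathsf{fst}\,h$. By (5), $(\mathsf{isContr}\,A)^*h$ is equivalent to
$$(x^*:A^*x)\times((\tilde y:\tilde A)\to(x,x^*)\sim\tilde y).$$
Since $x^*\mapsto(x,x^*)$ is an equivalence $A^*x\simeq\tilde A$, this is equivalent to $\mathsf{isContr}\,\tilde A$.

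(3) For $\tilde y:\tilde B$, let $Q$ be the glued type $(x:A)\times\mathsf{Id}\,(f\,x)\,y$. By (2), $(\mathsf{isEquiv}\,f)^*h$ is equivalent to $(\tilde y:\tilde B)\to\mathsf{isContr}\,\tilde Q$. Rearranging the components of $\tilde Q$ and applying (4) gives
$$\tilde Q\simeq(\tilde x:\tilde A)\times(\tilde f\tilde x\sim\tilde y),$$
which is the fibre of $\tilde f$ at $\tilde y$. ∎
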